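\documentclass[10pt, english]{elsarticle}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bpf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\qpf}[1]{\langle\!\langle #1]\!]}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\begin{frontmatter}

\title{A Short Proof of the Triple Linkage Theorem in Characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of characteristic 2 and let $n\geq 2$. Chapman, Dolphin and Leep showed that $I_q^{n+1}F=0$ whenever all triples of quadratic $n$-fold Pfister forms over $F$ are linked. We give an elementary proof which treats all $n$ at once. Apart from basic rules for computing in the Witt group, it uses only that isotropic Pfister forms are hyperbolic. For $n=2$ the argument also yields $u(F)\leq 4$ directly.
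\end{abstract}

\end{frontmatter}

\section{Introduction}

Quadratic $n$-fold Pfister forms over a field $F$ of characteristic 2 are called linked when a single $(n-1)$-fold Pfister form divides all of them. The linkage is separable if this factor is quadratic, and inseparable if it is bilinear. For $n=2$ the forms are the norm forms of quaternion algebras, and the two kinds of linkage reflect the two kinds of quadratic subfields these algebras may share.

Linkage of pairs already restricts the field considerably. By \cite[Theorem 3.1]{Baeza}, all pairs of quaternion $F$-algebras are inseparably linked exactly when $u(F)\leq 4$. By \cite[Corollary 5.2]{CD}, linkage of all pairs, of either kind, gives $u(F)\in\{0,2,4,8\}$. Triples of bilinear $n$-fold Pfister forms were considered by Becher \cite{Becher}, who proved that $I^{n+1}F=0$ for any nonreal field over which all such triples are linked.

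The corresponding theorem for quadratic forms in characteristic 2 is due to Chapman, Dolphin and Leep \cite[Theorems 3.3 and 4.4]{CDL}: for $n\geq 2$, if all triples of quadratic $n$-fold Pfister forms are linked, then $I_q^{n+1}F=0$. Their proof, the only one we know of, realizes a given $(n+1)$-fold Pfister form as the invariant $\Sigma_S$ of a suitable triple $S$. This invariant was introduced in \cite{CGV}, following Sivatski \cite{Sivatski}. The proof then applies the computation of $\Sigma_S$ for linked sets from \cite{CGV}, together with the Arason--Pfister Hauptsatz. The triple used for $n\geq 3$ is not available for $n=2$, and that case needs a separate sequence of computations with quaternion algebras.

In this note we prove the same theorem with one triple for all $n\geq 2$. We need neither the invariant, nor the Hauptsatz, nor the quotient $I_q^nF/I_q^{n+1}F$, nor any computation with algebras. The new ingredient is Proposition \ref{split}, which comes from the observation that every element of $F$ is a sum of two values of any given nonsingular binary form. In the last section we deduce the bound $u(F)\leq 4$ of \cite[Corollary 4.5]{CDL}. The result of \cite{CDL} in characteristic different from 2 is independent of these, and is not considered here.

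Two ideas are taken from earlier work. The statements of Lemmas \ref{pair} and \ref{triple} are essentially contained in \cite[Theorem 5.3, Proposition 6.2 and Theorem 7.4]{CGV}, where they are obtained from Faivre's criterion for inseparable linkage \cite{Faivre} and from $\Sigma_S$. We prove each of them directly in a few lines. Also, a triple in which one member is inseparably linked to the other two appears, for $n=2$, in \cite[Proposition 4.3]{CDL}. Ours is a different triple, in which all three pairs are inseparably linked.

\section{Pfister Forms and Their Witt Classes}

Throughout, $F$ is a field of characteristic 2 and $n\geq 2$ is an integer. Our reference for quadratic forms is \cite{EKM}.

For $\alpha\in F$, the binary form $X^2+XY+\alpha Y^2$ is written $[1,\alpha]$. Each nonsingular quadratic form is an orthogonal sum of forms $a[1,\alpha]$ with $a\in F^\times$. For $a_1,\dots,a_m\in F^\times$, the bilinear and quadratic Pfister forms are
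$$\bpf{a_1,\dots,a_m}=\langle 1,a_1\rangle\otimes\dots\otimes\langle 1,a_m\rangle,\qquad
\qpf{a_1,\dots,a_m,\alpha}=\bpf{a_1,\dots,a_m}\otimes[1,\alpha].$$
They are $m$-fold and $(m+1)$-fold respectively, and the empty product is $\langle 1\rangle$. Note that quadratic Pfister forms represent $1$, and that $\bpf{a}\otimes q=q\perp aq$ for any quadratic form $q$.

We write $\cong$ for isometry. The signs $+$ and $=$ between quadratic forms refer to the Witt group $I_qF$ of nonsingular forms. Its subgroup $I_q^mF$ is generated by the forms similar to quadratic $m$-fold Pfister forms. With $n$ fixed, an element of $I_qF$ will be called a \textbf{Pfister class} if it is the class of a quadratic $n$-fold Pfister form.

Quadratic $n$-fold Pfister forms $\varphi_0,\varphi_1,\varphi_2$ are \textbf{separably linked} if $\varphi_i\cong\bpf{x_i}\otimes\rho$ for some $x_i\in F^\times$ and one quadratic $(n-1)$-fold Pfister form $\rho$. They are \textbf{inseparably linked} if $\varphi_i\cong C\otimes[1,\gamma_i]$ for some $\gamma_i\in F$ and one bilinear $(n-1)$-fold Pfister form $C$. They are \textbf{linked} if at least one of these conditions holds. The same terms apply to pairs.

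The following standard facts are all that the proof requires.
\begin{enumerate}
\item[(F1)] One has $q+q=0$ for every nonsingular form $q$. Nonsingular forms with the same dimension and the same Witt class are isometric \cite[Section 8]{EKM}.
\item[(F2)] One has $[1,\alpha]+[1,\beta]=[1,\alpha+\beta]$ \cite[Example 7.23]{EKM}. Hence $C\otimes[1,\alpha]+C\otimes[1,\beta]=C\otimes[1,\alpha+\beta]$ for every bilinear Pfister form $C$.
\item[(F3)] If $b[1,\alpha]$ represents $e\in F^\times$, then $b[1,\alpha]\cong e[1,\alpha]$, and so $\qpf{b,\alpha}\cong\qpf{e,\alpha}$. This holds because $[1,\alpha]$ is the norm of the algebra $F[t]/(t^2+t+\alpha)$, which is multiplicative.
\item[(F4)] An isotropic quadratic Pfister form is hyperbolic \cite[(9.10)]{EKM}.
\end{enumerate}

\section{Linked Triples of Quadratic Pfister Forms}

We begin with two lemmas on sums of linked forms.

\begin{lem}\label{pair}
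Let $\rho$ be a quadratic $(n-1)$-fold Pfister form and let $x,y\in F^\times$. If $\bpf{x}\otimes\rho+\bpf{y}\otimes\rho$ is a Pfister class, then $\bpf{x,y}\otimes\rho$ is hyperbolic.
\end{lem}

\begin{proof}
The sum is the class of the $2^n$-dimensional form $x\rho\perp y\rho$. By (F1), this form is isometric to a Pfister form, so it represents $1$. As $\rho$ also represents $1$, the subform $\rho\perp x\rho\perp y\rho$ of $\bpf{x,y}\otimes\rho$ is isotropic. Now apply (F4).
\end{proof}

\begin{lem}\label{triple}
Let $\varphi_0,\varphi_1,\varphi_2$ be linked quadratic $n$-fold Pfister forms. If the sum of any two of them is a Pfister class, then so is $\varphi_0+\varphi_1+\varphi_2$.
\end{lem}

\begin{proof}
For inseparably linked forms this follows from (F2). Suppose then that $\varphi_i\cong\bpf{x_i}\otimes\rho$ for $i=0,1,2$. When $i\neq j$, Lemma \ref{pair} says that $\varphi_j\perp x_i\varphi_j$ is hyperbolic, that is, $\varphi_j=x_i\varphi_j$. Therefore
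\begin{align*}
\varphi_0+\varphi_1+\varphi_2&=\varphi_0+x_0\varphi_1+x_0x_1\varphi_2\\
&=(\rho+x_0\rho)+(x_0\rho+x_0x_1\rho)+(x_0x_1\rho+x_0x_1x_2\rho)\\
&=\bpf{x_0x_1x_2}\otimes\rho.\qedhere
\end{align*}
\end{proof}

The next statement supplies the triple. It makes no assumption on $F$ beyond the characteristic.

\begin{prop}\label{split}
Let $B$ be a bilinear $(n-2)$-fold Pfister form, let $b,c\in F^\times$ and $\alpha,\beta\in F$, and put $\varphi_0=B\otimes\qpf{b,\alpha}$. There are quadratic $n$-fold Pfister forms $\varphi_1,\varphi_2$ such that $\varphi_1+\varphi_2=B\otimes\qpf{c,\beta}$ and such that $\varphi_0+\varphi_1$ and $\varphi_0+\varphi_2$ are Pfister classes.
\end{prop}

\begin{proof}
Let $e_1$ and $e_2$ be the values of $b[1,\alpha]$ at $(0,t)$ and $(1,t)$, where $t=1+\beta/(bc)$. Then $e_1+e_2=b(1+t)=\beta/c$. By (F2), the forms
$$\varphi_i=B\otimes\qpf{c,ce_i}\qquad(i=1,2)$$
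have sum $B\otimes\qpf{c,\beta}$.

If $e_i=0$, then $\varphi_i$ is hyperbolic and $\varphi_0+\varphi_i=\varphi_0$. If $e_i\neq 0$, note that $e_i$ is a value of $b[1,\alpha]$ and is also the value of $c[1,ce_i]$ at $(0,c^{-1})$. Thus (F3) gives
$$\varphi_0\cong B\otimes\qpf{e_i,\alpha}\quad\text{and}\quad\varphi_i\cong B\otimes\qpf{e_i,ce_i},$$
and $\varphi_0+\varphi_i$ is a Pfister class by (F2).
\end{proof}

\begin{thm}\label{main}
Let $F$ be a field of characteristic $2$ and let $n\geq 2$. Suppose that each triple of quadratic $n$-fold Pfister forms over $F$ is linked, separably or inseparably. Then $I_q^{n+1}F=0$.
\end{thm}

\begin{proof}
Write an arbitrary quadratic $(n+1)$-fold Pfister form as $\Phi=\bpf{b,c}\otimes\sigma$, where $\sigma=B\otimes[1,\alpha]$ and $B$ is a bilinear $(n-2)$-fold Pfister form. Take $\varphi_0,\varphi_1,\varphi_2$ from Proposition \ref{split} with $\beta=\alpha$. These forms are linked by hypothesis, and their pairwise sums are Pfister classes. By Lemma \ref{triple},
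$$\varphi_0+(\varphi_1+\varphi_2)=\bpf{b}\otimes\sigma+\bpf{c}\otimes\sigma$$
is a Pfister class. Hence $\Phi$ is hyperbolic by Lemma \ref{pair}.
\end{proof}

\begin{rem}
Over any field of characteristic 2, the proof attaches an explicit non-linked triple to each anisotropic $\Phi$. In this case $\varphi_0+\varphi_1+\varphi_2$ is not a Pfister class, although each $\varphi_i$ and each pairwise sum is one. So the three forms are distinct and anisotropic, and $e_1e_2\neq 0$. The three pairs have the common factors $B\otimes\bpf{e_1}$, $B\otimes\bpf{e_2}$ and $B\otimes\bpf{c}$. It is therefore enough to impose the hypothesis of Theorem \ref{main} on triples of distinct anisotropic forms which are pairwise inseparably linked.
\end{rem}

\section{Linked Triples of Quaternion Algebras}

We now take $n=2$. Recall that the quaternion algebra $[\alpha,\beta)$ is generated by $i,j$ with $i^2+i=\alpha$, $j^2=\beta$ and $ji=(i+1)j$, and has norm form $\qpf{\beta,\alpha}$. A quaternion algebra containing the separable quadratic field $F[t]/(t^2+t+\delta)$ can be presented as $[\delta,x)$ for some $x\in F^\times$. One containing the inseparable quadratic field $F(\sqrt{e})$ can be presented as $[\gamma,e)$ for some $\gamma\in F$. So quaternion algebras with a common maximal subfield have linked norm forms.

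As usual, $u(F)$ denotes the supremum of the dimensions of the anisotropic nonsingular quadratic forms over $F$.

\begin{cor}
Let $F$ be a field of characteristic $2$ over which each triple of quaternion algebras has a common maximal subfield. Then $I_q^3F=0$ and $u(F)\in\{0,2,4\}$.
\end{cor}

\begin{proof}
All triples of quadratic 2-fold Pfister forms are linked, so $I_q^3F=0$ by Theorem \ref{main}. Moreover, Proposition \ref{split} with $B=\langle 1\rangle$, followed by Lemma \ref{triple}, shows that any sum $\qpf{b,\alpha}+\qpf{c,\beta}$ is a Pfister class. By induction, so is any finite sum of quadratic 2-fold Pfister forms.

Let $q=a_1[1,\delta_1]\perp\dots\perp a_m[1,\delta_m]$ be a nonsingular form, and put $\delta=\delta_1+\dots+\delta_m$. By (F1), (F2) and the previous paragraph, there are $b\in F^\times$ and $\alpha\in F$ with
$$q=\sum_{k=1}^m\qpf{a_k,\delta_k}+[1,\delta]=\qpf{b,\alpha}+[1,\delta]=b[1,\alpha]+[1,\alpha+\delta].$$
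Thus every Witt class contains a form of dimension 4, which gives $u(F)\leq 4$. Since nonsingular forms have even dimension, $u(F)$ is $0$, $2$ or $4$.
\end{proof}

\end{document}
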